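\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\quo}{quo}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A Short Proof that the Critical Exponent\\ of an Automatic Sequence is Computable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The {\it critical exponent} of an infinite word measures how long a factor can
be in comparison with its period. Schaeffer and Shallit proved that for a
$k$-automatic sequence this number is rational or infinite, and can be
computed. We give a short, self-contained proof. The idea is to pump the linear
form $p-\beta q$ instead of the quotient $p/q$. One identity then expresses the
critical exponent as the maximum of an explicit finite list, with no separate
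treatment of infinite or unattained values. The same identity handles the
initial critical exponent, the Diophantine exponent, and the optimal constant
of linear recurrence.
\end{abstract}

\section{Introduction}

Let ${\bf a}={\bf a}[0]\,{\bf a}[1]\cdots$ be an infinite word with finitely
many distinct letters, and write ${\bf a}[i..j]$ for
${\bf a}[i]\cdots{\bf a}[j]$. A word $w$ of length $\ell$ has {\it period} $d$,
where $1\le d\le\ell$, if any two of its letters at distance $d$ are equal.
Dividing $\ell$ by the least period gives the {\it exponent} of $w$; thus
{\tt onion} has exponent $5/3$. The {\it critical exponent} of $\bf a$ is
$$c({\bf a})=\sup\{\ell/d \ :\ \text{some factor of $\bf a$ has length $\ell$
and period $d$}\}.$$

\begin{example}
The Thue--Morse word ${\tt 01101001}\cdots$ contains squares but no overlaps,
so the supremum is $2$ and is attained. For a periodic word it is $\infty$.
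\end{example}

\begin{example}
For the Fibonacci word the supremum is $(5+\sqrt5)/2$ \cite{MP}. So it can be
irrational, and it need not be attained.
\end{example}

Fix an integer $k\ge2$. The word $\bf a$ is {\it $k$-automatic} if some
deterministic finite automaton, with an output letter attached to each state,
produces ${\bf a}[j]$ after reading $j$ in base $k$.

Krieger \cite{K07,K09} proved that a finite critical exponent is rational when
$\bf a$ is a fixed point of a uniform morphism. For automatic sequences,
Allouche, Rampersad, and Shallit \cite{ARS} gave a test for avoiding a given
rational power, and Charlier, Rampersad, and Shallit \cite{CRS} gave a test for
$c({\bf a})=\infty$. Schaeffer and Shallit \cite{SS}, following the conference
paper \cite{Sh}, then proved the general statement:

\medskip
\centerline{If $\bf a$ is $k$-automatic, then $c({\bf a})$ lies in
$\mathbb Q\cup\{\infty\}$ and can be computed.}
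\medskip

They reduce the problem to finding the supremum of $p/q$ over the pairs $(p,q)$
accepted by an automaton. After disposing of the infinite case, they show that
the quotients of pumped words converge monotonically. They then argue
separately for an attained and an unattained supremum, extracting subsequences
for the latter. This gives finitely many candidates, which are tested with
further automata. For the asymptotic variants they use a second limit lemma,
the Bolzano--Weierstrass theorem, and an algorithm of Rowland and Shallit
\cite{RS} for accumulation points.

Two other lines of work are close. Finkel and Leroux \cite{FL,Le} showed that
the closed convex hull of a regular set of integer vectors is a computable
rational polyhedron. Their argument also exploits the linear effect of pumping,
and the statement about $p/q$ can be deduced from their stronger theorem, which
we do not use. Schaeffer's thesis \cite{Sc} returns to the supremum and, as we
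recall from its abstract, computes it in polynomial time. We have not had
access to the text of the thesis, and so cannot compare our proof with the
one given there.

In this paper we ask which real numbers $\beta$ are upper bounds for the
quotients, that is, when $p-\beta q\le0$ for every accepted pair. Whether a
loop of the automaton increases $p-\beta q$ does not depend on the digits read
after it. So either some short loop makes this form unbounded, or loops can be
deleted until the word is short. This observation, Lemma~\ref{main} below,
replaces all the steps of \cite{SS} listed above after the reduction.

The reduction to pairs, the two lists of candidates, and the coordinatewise
form of identity (\ref{pump}) are from \cite{SS}. Replacing a ratio by
$p-\beta q$ is a standard device of fractional programming \cite{Di}. Our
contribution is to combine them, which shows directly that the answer is the
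largest candidate. The whole proof of the main theorem consists of
Lemma~\ref{main}, Theorem~\ref{supthm}, the routine construction in
Lemma~\ref{rep}, and the substitution in Theorem~\ref{crit}. The rest of the
paper treats variants.

\section{Automata for pairs of integers}

For a word $x=[a_1,b_1]\cdots[a_r,b_r]$ whose letters lie in
$\mathbb Z\times\mathbb N$, where $\mathbb N=\{0,1,\ldots\}$, put
$$p(x)=\sum_{j=1}^r a_jk^{r-j},\qquad q(x)=\sum_{j=1}^r b_jk^{r-j}.$$
We say that $x$ {\it represents} the pair $(p(x),q(x))$. When all digits are in
$\Sigma_k=\{0,\ldots,k-1\}$, this is ordinary base-$k$ notation, most
significant digit first. Allowing other digits will let us add and subtract
coordinates without carrying.

In Sections~\ref{supsec} and \ref{specsec}, $M$ is a finite automaton, possibly
nondeterministic, over a finite set of such letters. It has $n$ states and
accepts a nonempty language $L$, with $p(x)\ge0$ and $q(x)\ge1$ for all
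$x\in L$. We write $\quo(x)=p(x)/q(x)$. After deleting useless states, we may
assume that every state lies on a path from an initial state to a final state.

A {\it short loop} is a pair of words $(u,v)$, with $|v|\ge1$ and $|uv|\le n$,
such that $u$ labels a path from an initial state to some state $s$, and $v$
labels a path from $s$ to itself. Put
$$P=p(uv)-p(u),\qquad Q=q(uv)-q(u)\ge0.$$
The {\it slope} of the loop is $P/Q$; if $Q=0$, we read this as $+\infty$ when
$P>0$ and as $-\infty$ otherwise. With this convention, a real number $\beta$
is at least the slope exactly when $P\le\beta Q$.

There are finitely many short loops, and they can be listed from $M$. Let
$\gamma$ be the largest of their slopes, or $-\infty$ if there are none.

\section{Computing the supremum}
\label{supsec}

For real $\beta$ and any word $x$, define $f_\beta(x)=p(x)-\beta q(x)$.

\begin{lemma}
\label{main}
Let $\beta$ be a real number.
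\begin{itemize}
\item[(a)] If $\beta<\gamma$, then $f_\beta$ is unbounded above on $L$.
\item[(b)] If $\beta\ge\gamma$, then $f_\beta$ has a maximum on $L$, attained
at a word of length less than $n$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $f=f_\beta$. Since $f(xw)=k^{|w|}f(x)+f(w)$, all words $u,v,w$ satisfy
\begin{equation}
\label{pump}
f(uvw)-f(uw)=k^{|w|}\bigl(f(uv)-f(u)\bigr).
\end{equation}
For a short loop, the last factor is $P-\beta Q$.

(a) Some short loop has $\delta:=f(uv)-f(u)>0$. Choose $w$ leading from its
state $s$ to a final state. Then $uv^iw\in L$ for all $i\ge0$. By (\ref{pump}),
with $v^iw$ in place of $w$, each additional copy of $v$ increases $f$ by at
least $\delta$.

(b) Every short loop has $f(uv)-f(u)\le0$. If $x\in L$ and $|x|\ge n$, then an
accepting path for $x$ repeats a state within its first $n$ steps. Hence
$x=uvw$, where $(u,v)$ is a short loop and $uw\in L$, and (\ref{pump}) gives
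$f(x)\le f(uw)$. Repeating this, we reach one of the finitely many words of $L$
of length less than $n$ without decreasing $f$.
\end{proof}

\begin{theorem}
\label{supthm}
Let $\sigma=\max\{\quo(x) : x\in L,\ |x|<n\}$. Then
$$\sup_{x\in L}\ \quo(x)=\max(\sigma,\gamma).$$
In particular, the supremum lies in $\mathbb Q\cup\{\infty\}$ and can be
computed from $M$.
\end{theorem}

\begin{proof}
A real number $\beta$ is an upper bound for the quotients if and only if
$f_\beta\le0$ on $L$. By Lemma~\ref{main}, this holds if and only if
$\beta\ge\gamma$ and $\beta\ge\sigma$.
\end{proof}

\begin{example}
Take $k=2$ and the two-state automaton for $L=[1,1]\,[1,0]^*$. Then $\sigma=1$.
The only short loop is $u=[1,1]$, $v=[1,0]$, with slope $(3-1)/(2-1)=2$. So the
supremum is $2$. It is not attained, since the quotients are $2-2^{-i}$ for
$i\ge0$.
\end{example}

\section{Computing the largest special point}
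\label{specsec}

Let $X$ be the set of pairs represented by words of $L$. If $X$ is infinite,
list it without repetition as $(p_j,q_j)_{j\ge1}$ and put
$\lambda(X)=\limsup_{j\to\infty}p_j/q_j$. This value does not depend on the
order of the list.

\begin{theorem}
\label{limthm}
If $X$ is infinite, then $\lambda(X)=\gamma$. In particular, $\lambda(X)$ lies
in $\mathbb Q\cup\{\infty\}$ and can be computed from $M$.
\end{theorem}

\begin{proof}
If $\beta>\lambda(X)$, then $p_j-\beta q_j<0$ for all large $j$, so $f_\beta$
is bounded above on $L$. Conversely, suppose $f_\beta\le C$ on $L$. Since
$0\le p_j\le\beta q_j+C$, each denominator occurs in only finitely many pairs.
Hence $q_j\to\infty$, and $p_j/q_j\le\beta+C/q_j$ gives $\lambda(X)\le\beta$.
Therefore, with $\inf\emptyset=\infty$,
\begin{equation}
\label{bounded}
\lambda(X)=\inf\{\beta\in\mathbb R \ :\ f_\beta\text{ is bounded above on }L\}.
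\end{equation}
By Lemma~\ref{main}, the right side is $\gamma$.
\end{proof}

Schaeffer and Shallit work with words in place of pairs. They call a limit of
$\quo(x_j)$, along distinct words $x_j\in L$, a {\it special point}. The only
difference comes from leading zeros.

\begin{corollary}
If $L\subseteq(\Sigma_k^2)^*$ is infinite, then its largest special point lies
in $\mathbb Q\cup\{\infty\}$ and can be computed from $M$.
\end{corollary}

\begin{proof}
Form $M'$ from $M$ by taking as initial states those that $M$ can reach on
$[0,0]^j$ for infinitely many $j$, that is, by a path of $[0,0]$-transitions
containing a cycle. Then $M'$ represents exactly the set $X'$ of pairs that
have infinitely many representations in $L$.

Any sequence of distinct words of $L$ has a subsequence whose pairs are all
distinct or all equal. So the largest special point is the larger of
$\lambda(X)$ and $\sup\{p/q:(p,q)\in X'\}$, where we omit the first term if $X$
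is finite and the second if $X'$ is empty. Apply Theorem~\ref{limthm} to $M$
and Theorem~\ref{supthm} to $M'$.
\end{proof}

\section{Application to the critical exponent and related exponents}

Call $(i,e,d)\in\mathbb N^3$ a {\it repetition} of $\bf a$ if $d\ge1$,
$i+d\le e$, and ${\bf a}[i..e-1]$ has period $d$. We encode triples in base $k$
by words over $\Sigma_k^3$, with leading zeros allowed. The next construction
follows the method of \cite{ARS}; we include it to keep the proof
self-contained.

\begin{lemma}
\label{rep}
From an automaton generating $\bf a$, one can construct an automaton $R$ that
accepts exactly the encodings of the repetitions of $\bf a$.
\end{lemma}

\begin{proof}
By adding one state, we can make the automaton for $\bf a$ ignore leading
zeros. A nondeterministic automaton reading $(i,e,d)$ can guess the digits of
two integers $j,j'$ and check that
$$i\le j,\qquad j+d=j',\qquad j'<e,\qquad {\bf a}[j]\ne{\bf a}[j'].$$
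The comparisons are lexicographic, the addition needs one guessed carry bit,
and the last condition needs two copies of the automaton for $\bf a$. Since
$j\le j'<e$, the guesses need no more digits than the input has. Determinize
and complement this automaton. Then intersect with an automaton for $d\ge1$ and
$i+d\le e$, conditions that are checked in the same way.
\end{proof}

We can now prove the main theorem.

\begin{theorem}[Schaeffer and Shallit]
\label{crit}
If $\bf a$ is $k$-automatic, then $c({\bf a})\in\mathbb Q\cup\{\infty\}$, and
there is an algorithm that finds $c({\bf a})$ from an automaton generating
$\bf a$.
\end{theorem}

\begin{proof}
Replace each transition label $[z_1,z_2,z_3]$ of $R$ by $[z_2-z_1,z_3]$. The
value of a string of digits is linear in the digits, so the new automaton
represents the set
$$X_{\bf a}=\{(e-i,\,d)\ :\ (i,e,d)\text{ is a repetition of }{\bf a}\}.$$
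These are exactly the pairs (length, period) of nonempty factors of $\bf a$.
The supremum of their quotients is $c({\bf a})$, so Theorem~\ref{supthm}
applies.
\end{proof}

We turn to the variants considered in \cite{SS}. For a nonempty word $w$ and
real $\beta\ge1$, let $w^\beta$ be the prefix of $www\cdots$ of length
$\lceil\beta|w|\rceil$.
\begin{itemize}
\item $c_1({\bf a})$ is the supremum of the exponents of the nonempty factors
that occur infinitely often in $\bf a$.
\item $c_2({\bf a})$ is the supremum of those $\beta$ for which $w^\beta$ is a
factor of $\bf a$ for arbitrarily long words $w$.
\item The {\it initial critical exponents} ${\rm ice}_1({\bf a})$ and
${\rm ice}_2({\bf a})$ (see \cite{BHZ}) are defined like $c({\bf a})$ and
$c_2({\bf a})$, with prefixes in place of factors.
\item The {\it Diophantine exponent} ${\rm Dio}({\bf a})$ \cite{AB} is the
supremum of those $\beta$ for which $\bf a$ has arbitrarily long prefixes
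$uv^\tau$ with $|uv^\tau|\ge\beta|uv|$.
\end{itemize}

For $c_1$, and in the next section, we use the standard generalization of
Lemma~\ref{rep} \cite{BHMV,CRS}. It states that if a relation on $\mathbb N$ is
defined by a first-order formula using $+$, $<$, and tests
${\bf a}[i]={\bf a}[j]$, then one can construct an automaton accepting its
base-$k$ encodings. In particular, sentences of this kind are decidable.

\begin{theorem}
If $\bf a$ is $k$-automatic, then each of $c_1({\bf a})$, $c_2({\bf a})$,
${\rm ice}_1({\bf a})$, ${\rm ice}_2({\bf a})$, and ${\rm Dio}({\bf a})$ lies
in $\mathbb Q\cup\{\infty\}$ and can be computed.
\end{theorem}

\begin{proof}
For ${\rm ice}_1$, restrict $R$ to triples with $i=0$. For $c_1$, restrict it
to triples satisfying
$$\forall N\ \exists j>N\ \forall t\ \bigl(i+t<e\implies
{\bf a}[i+t]={\bf a}[j+t]\bigr).$$
In both cases, continue as in Theorem~\ref{crit}.

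By definition, $c_2({\bf a})$ is the upper limit of $\ell/d$ over
$(\ell,d)\in X_{\bf a}$ as $d\to\infty$. If each $d$ occurs in only finitely
many pairs, this is $\lambda(X_{\bf a})$. Otherwise some $d$ is a period of
arbitrarily long factors. Then so is every multiple of $d$, and both quantities
are $\infty$. Thus $c_2({\bf a})=\lambda(X_{\bf a})$, and Theorem~\ref{limthm}
applies. The same argument with $i=0$ handles ${\rm ice}_2$.

Finally, relabel $R$ by $[z_1,z_2,z_3]\mapsto[z_2,z_1+z_3]$. The resulting
automaton represents the set $Y$ of pairs $(e,i+d)$, which are the pairs
$(|uv^\tau|,|uv|)$ for prefixes $uv^\tau$ of $\bf a$. Each $e\ge1$ occurs in at
least one and at most $e$ of these pairs. Hence
${\rm Dio}({\bf a})=\lambda(Y)$, and Theorem~\ref{limthm} applies again.
\end{proof}

\section{Application to linear recurrence}

Call $\bf a$ {\it linearly recurrent} with constant $C$ if each nonempty factor
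$w$ occurs infinitely often, with consecutive occurrences starting at most
$C|w|$ positions apart. The following result is also from \cite{SS}.

\begin{theorem}
One can decide whether a $k$-automatic sequence is linearly recurrent. When it
is, the least constant is rational and can be computed.
\end{theorem}

\begin{proof}
The statement that every factor occurs infinitely often is a first-order
sentence, so we can test it. Suppose it holds. Consider the pairs $(g,\ell)$ of
positive integers such that, for some $i$, the next occurrence of
${\bf a}[i..i+\ell-1]$ after position $i$ starts at $i+g$. This set is nonempty
and first-order definable, so Theorem~\ref{supthm} computes the supremum of
$g/\ell$. The sequence is linearly recurrent exactly when this supremum is
finite, and the supremum is then the least constant.
\end{proof}

\section{Computing without loops}

Our formulas may involve exponentially many loops. We record a second way to
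bound $f_\beta$, which uses no pumping and takes polynomial time. Nothing above
depends on it, and in view of \cite{Sc} we claim no priority for it. The method
is the linear programming form of discounted dynamic programming \cite{dE}.
Boker and Hefetz \cite{BH} use a similar program for discounted-sum automata,
and Leroux \cite{Le} uses similar constraints with a convex set at each state.

\begin{lemma}
\label{lp}
Let $\beta$ and $C$ be real. Then $f_\beta\le C$ on $L$ if and only if there
are real numbers $y_s$, one for each state of $M$, such that
\begin{itemize}
\item[(i)] $y_s\ge0$ for each initial state $s$;
\item[(ii)] $y_t\ge ky_s+a-\beta b$ for each transition from $s$ to $t$ with
label $[a,b]$;
\item[(iii)] $y_s\le C$ for each final state $s$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $L_s$ be the set of labels of paths from an initial state to $s$. The
function $f_\beta$ vanishes on the empty word and satisfies
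$f_\beta(x[a,b])=kf_\beta(x)+a-\beta b$. So (i) and (ii) give
$f_\beta(x)\le y_s$ for $x\in L_s$, by induction on $|x|$, and then (iii) gives
$f_\beta\le C$ on $L$.

Conversely, suppose $f_\beta\le C$ on $L$, and put
$y_s=\sup_{x\in L_s}f_\beta(x)$. This is a real number: $L_s$ is nonempty, and
a fixed word $w$ leading from $s$ to a final state gives
$k^{|w|}f_\beta(x)+f_\beta(w)\le C$ for all $x\in L_s$. The empty word gives
(i), taking suprema in the recurrence gives (ii), and the hypothesis gives
(iii).
\end{proof}

\begin{corollary}
The quantities in Theorems~\ref{supthm} and \ref{limthm} can be computed in
time polynomial in the size of $M$ and $\log k$.
\end{corollary}

\begin{proof}
The conditions of Lemma~\ref{lp} are linear in $\beta$ and the $y_s$ jointly.
Minimizing $\beta$ subject to (i)--(iii), with $C=0$, gives the supremum. By
(\ref{bounded}), minimizing $\beta$ subject to (i) and (ii) alone gives
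$\lambda(X)$. In both cases an infeasible program means that the value is
$\infty$. Linear programs with rational data can be solved exactly in
polynomial time \cite{Kh}.
\end{proof}

\section{Open problems}

If $\bf a$ is generated by an automaton with $m$ states, then the automaton $R$
of Lemma~\ref{rep} has $2^{O(m^2)}$ states. Can $c({\bf a})$ be computed in
time polynomial in $m$?

Identity (\ref{pump}) relies on the fact that shifting a string of digits
multiplies its value by a constant. This already fails for Fibonacci
representations, so our argument does not settle the question about morphic
sequences raised in \cite{SS}.

\end{document}
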